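\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{xspace}
\usepackage{enumitem}

\newlist{enumequi}{enumerate}{1}
\newlist{enumprop}{enumerate}{1}
\setlist[enumequi,1]{label=\textup{(\roman*)}}
\setlist[enumprop,1]{label=\textup{(\arabic*)}}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CWO}{\textit{CWO}\xspace}
\newcommand{\CWOS}{\textit{CWO}-$S$\xspace}
\newcommand{\CWOB}{\textit{CWO}-$B$\xspace}
\newcommand{\CO}{\textup{(\textit{co})}\xspace}
\newcommand{\FS}{\textup{(\textit{fs})}\xspace}
\newcommand{\iten}{\mathbin{\hat{\otimes}_\varepsilon}}
\newcommand{\XT}{X_\triangle}
\newcommand{\tn}[1]{\vert\kern-0.25ex\vert\kern-0.25ex\vert#1\vert\kern-0.25ex\vert\kern-0.25ex\vert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
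\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spann}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Property CWO in injective tensor products]{Banach spaces whose
injective tensor products with finite dimensional spaces have property CWO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{46B04, 46B20, 46B28}
\keywords{convex combinations of relatively weakly open sets, injective tensor
product, subspaces of $c_0$, renorming}

\begin{abstract}
Abrahamsen, Becerra Guerrero, Haller, Lima, and P\~oldvere proved that, for $K$
scattered and $X$ finite dimensional, $C_0(K,X)$ has property \CWOB, and has
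property \CWO if $X$ has property \CO. Call a Banach space $Z$ admissible if both
conclusions persist for $C_0(K,Z\iten X)$. We determine the infinite dimensional
separable admissible spaces up to an arbitrarily small change of norm: the norm of
$Z$ is a limit of admissible norms if and only if, for every $\eps>0$, $Z^*$ is
$(1+\eps)$-isomorphic to the dual of a subspace of $c_0$. A single three
dimensional space $X$ already forces this condition. In particular, there are
admissible spaces without the approximation property.

We also construct a real space $X$ with properties \CWO and \CO such that
$Z\iten X$ fails both \CWOB and \CWOS unless $Z$ is an $L_1$-predual.
\end{abstract}
\maketitle

\section{Introduction}

The scalar field $\K$ is $\R$ or $\C$, except where we specify real scalars. We
write $B_X$, $S_X$, and $X^*$ for the closed unit ball, the unit sphere, and the
dual of a Banach space $X$, and $Z\iten X$ for the injective tensor product. The
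letter $K$ stands for a locally compact Hausdorff space; it is \emph{scattered} if
each of its non-empty subsets has a relatively isolated point. A norm $\|\cdot\|$
\emph{can be approximated} by norms of a given kind if, for every $\eps>0$, some
norm of that kind satisfies $\|\cdot\|\le\tn{\cdot}\le(1+\eps)\|\cdot\|$.

The following notions come from \cite{ABHLP}. A Banach space $X$ has \emph{property}
\CWO if each point of each finite convex combination $C$ of relatively weakly open
subsets of $B_X$ is interior to $C$ in the relative weak topology of $B_X$. Asking
this only of points of norm less than one gives \emph{property} \CWOB, and asking it
only of points of norm one gives \emph{property} \CWOS. A point $a\in B_X$ has
\emph{property} \CO if, given $\eps>0$ and a convex combination
$a=\sum_{j=1}^n\lambda_ja_j$ with $a_j\in B_X$ and $\lambda_j>0$, there are a norm
neighbourhood $O$ of $a$ in $B_X$ and continuous maps $v_j\colon O\to B_X$ with
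\[
 b=\sum_{j=1}^n\lambda_jv_j(b)\quad\text{and}\quad\|v_j(b)-a_j\|<\eps
 \qquad(b\in O).
\]
Points of norm less than one always have this property
\cite[Proposition~2.3]{ABHLP}. The space $X$ has property \CO if all points of $B_X$
have it.

Building on work on $C_0(K)$ in \cite{AL,HKP}, Abrahamsen, Becerra Guerrero, Haller,
Lima, and P\~oldvere \cite[Theorem~2.5]{ABHLP} proved that, for $K$ scattered and $X$
finite dimensional, $C_0(K,X)=C_0(K)\iten X$ has property \CWOB, and has property
\CWO when $X$ has property \CO. They asked whether the three \CWO-properties pass to
injective tensor products in general \cite[Section~6]{ABHLP}.

L\'opez-P\'erez and Medina \cite{LM} showed that an $L_1$-predual has property \CWO
exactly when its dual is some $\ell_1(I)$, and deduced that \CWO passes to the
injective tensor product of two $L_1$-preduals. They also proved that $C_0(K,X)$ has
property \CWO whenever $K$ is scattered and $X$, of any dimension, has both \CWO and
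\CO \cite[Theorem~3.5]{LM}. Becerra Guerrero and Fern\'andez-Polo \cite{BF} obtained
a weaker property, involving the closure of the convex combination, for certain
spaces whose dual is an $\ell_1$-sum of finite dimensional spaces. Haller
\cite[Section~4]{H} showed that such spaces may fail \CWO.

In the tensor product results above, one factor is an $L_1$-predual. Our aim is to
find out which other factors are possible.

\begin{defn}
A Banach space $Z$ is \emph{admissible} if, for every scattered $K$ and every finite
dimensional Banach space $X$,
\begin{enumerate}
\item $C_0(K,Z\iten X)$ has property \CWOB;
\item if $X$ has property \CO, then $C_0(K,Z\iten X)$ has property \CWO.
\end{enumerate}
\end{defn}

Thus \cite[Theorem~2.5]{ABHLP} says that $\K$ is admissible. Taking $K$ to be a point
and $X=\K$, we see that admissible spaces have property \CWO. Our main result,
Theorem~\ref{thm:main}, contains the following statement.
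\begin{quote}
\emph{The norm of an infinite dimensional separable Banach space $Z$ can be
approximated by admissible norms if and only if, for every $\eps>0$, $Z^*$ is
$(1+\eps)$-isomorphic to the dual of a subspace of $c_0$.}
\end{quote}
The change of norm cannot be omitted, even for subspaces of $c_0$
(Example~\ref{ex:eps}).

Section~\ref{sec:suff} gives an isometric sufficient condition for admissibility,
property \FS, which is preserved by injective tensor products. In
Section~\ref{sec:nec} we derive an isometric necessary condition from property \CWOB
of a single tensor product $Z\iten X_0$, where $\dim X_0=3$. Neither section assumes
separability. Section~\ref{sec:renorm} joins the two conditions by a renorming
theorem. In Section~\ref{sec:triangle} we show that, over the reals, $X$ cannot be
allowed to range over all spaces with \CWO and \CO unless $Z$ is an $L_1$-predual.
This also answers all three versions of the tensor product question in the negative.

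For standard facts we refer to \cite{FHHMZ}.

\section{A condition on $Z$ guaranteeing admissibility}\label{sec:suff}

For $\Gamma\subset Z^*$, put
\[
 Z_\Gamma:=\{\psi\in Z^{**}:\psi(\gamma)=0\text{ for all but finitely many }
 \gamma\in\Gamma\}.
\]

\begin{defn}\label{def:fs}
A Banach space $Z$ has \emph{property} \FS if there is a linearly independent set
$\Gamma\subset Z^*$ such that
\begin{enumprop}
\item for every $z\in S_Z$, one has $\sup_{\gamma\in\Gamma}|\gamma(z)|=1$, and
$\{\gamma\in\Gamma:|\gamma(z)|>\rho\}$ is finite for some $\rho=\rho(z)<1$;
\item the elements of $Z$ which are weak$^*$ limits of bounded nets in $Z_\Gamma$
are dense in $Z$.
\end{enumprop}
\end{defn}

The letters stand for ``finite support''. Condition (1) is condition $(*)$ from the
theory of polyhedral spaces; see, e.g., \cite{FPST2}. The spaces $\K$ and $c_0$ have
property \FS. So does the hyperplane $\ker a\subset c_0$ for every $a\in\ell_1$ of
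infinite support; take for $\Gamma$ the coordinate functionals.

\begin{thm}\label{thm:fs}
Every Banach space with property \FS is admissible.
\end{thm}

Until the end of its proof we fix $Z$ and $\Gamma$ as in Definition~\ref{def:fs}. For
$X$ finite dimensional, elements of $Z^{**}\otimes X$ are operators $Z^*\to X$, and
we regard them as functions on $\Gamma$. A supremum over the empty set is $0$.

\begin{lem}\label{lem:basic}
Let $X$ be finite dimensional.
\begin{enumerate}
\item $B_{Z^*}$ is the norm closed absolutely convex hull of $\Gamma$. Hence the norm
of $Z^{**}\iten X$ is the supremum norm over $\Gamma$, and on bounded subsets of
$Z\iten X$ the weak topology is that of pointwise convergence on $\Gamma$.
\item For every $x\in B_{Z\iten X}$ there is a finite $T\subset\Gamma$ with
$\sup_{\gamma\notin T}\|x(\gamma)\|<1$.
\item If $H$ is $Z$ or $Z_\Gamma$, and $T\subset\Gamma$ is finite, then there is a
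linear map $R\colon X^T\to H\otimes X$ with $(Ra)|_T=a$ for all $a\in X^T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a). Let $f\in S_{Z^*}$ and $z\in S_Z$ satisfy $f(z)=1$. By (1), the norm agrees near
$z$ with $q:=\max_{\gamma\in T}|\gamma(\cdot)|$ for some finite $T\subset\Gamma$. For
$y\in Z$ and small $t>0$,
\[
 1+t\re f(y)\le q(z+ty)\le1+tq(y).
\]
So $\re f\le q$, and $f$ is in the absolutely convex hull of $T$. Now apply the
Bishop--Phelps theorem. Note that only condition (1) was used.

(b). Otherwise there are distinct $\gamma_k\in\Gamma$ and $x_k^*\in S_{X^*}$ with
$x_k^*(x(\gamma_k))\to1$. We may assume that $x_k^*\to x^*$. Then
$z:=(\mathrm{id}\otimes x^*)x\in B_Z$ satisfies $\gamma_k(z)\to1$, contrary to (1).

(c). By (2), $H$ separates the points of $Z^*$. Since $T$ is linearly independent,
the restriction map $H\to\K^T$ is onto. Tensor a right inverse with the identity of
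$X$.
\end{proof}

Fix a finite dimensional $X$ and $\lambda_1,\dots,\lambda_n>0$ with sum $1$. Put
$W:=Z\iten X$ and
\[
 E:=\Bigl\{e\in\ell_\infty^n(X):\sum_{j=1}^n\lambda_je_j=0\Bigr\},\qquad
 p(a,e):=\max_j\|a+e_j\|.
\]
Then $p$ is a norm on $X\times E$, with $p(a,0)=\|a\|$ and $p(0,e)=\|e\|$. We call
$d\in Z^{**}\otimes E$ a \emph{splitting} of $x\in B_W$ if
$p(x(\gamma),d(\gamma))\le1$ for all $\gamma\in\Gamma$. In this case $\|d\|\le2$, and
$rd$ is a splitting of $x$ for $0\le r\le1$. Splittings in $Z\otimes E$ correspond to
representations $x=\sum_j\lambda_j(x+d_j)$ with $x+d_j\in B_W$. The next lemma moves
splittings between $Z$ and $Z_\Gamma$.

\begin{lem}\label{lem:transfer}
Let $(H,H')$ be $(Z,Z_\Gamma)$ or $(Z_\Gamma,Z)$. Let $d\in H\otimes E$ be a
splitting of $x\in B_W$, let $0<r<1$, and let $T\subset\Gamma$ be finite with
$\rho:=\sup_{\gamma\notin T}\|x(\gamma)\|<1$. Then there is $d'\in H'\otimes E$ such
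that
\[
 d'=rd\ \text{ on }T\qquad\text{and}\qquad
 \sup_{\gamma\notin T}p(x(\gamma),d'(\gamma))<1.
\]
\end{lem}

\begin{proof}
We first find, for each $\eta>0$, an element $c\in H'\otimes E$ with
\begin{equation}\label{eq:approx}
 \|(c-d)|_T\|_\infty\le\eta\qquad\text{and}\qquad
 \sup_{\gamma\in\Gamma}p(x(\gamma),c(\gamma))\le1+\eta.
\end{equation}

Suppose $H=Z$. By (2), some $\tilde d$ with $\|\tilde d-d\|\le\eta/2$ is the
pointwise limit of a bounded net $(c_\alpha)$ in $Z_\Gamma\otimes E$. Let $S$ run
through the finite sets with $T\subset S\subset\Gamma$. The net
$(c_\alpha-\chi_S\tilde d)_{\alpha,S}$ is bounded and pointwise null in
$c_0(\Gamma,E)$, hence weakly null. By Mazur's theorem there are
$c\in Z_\Gamma\otimes E$ and $\kappa\colon\Gamma\to[0,1]$, equal to $1$ on $T$, with
$\|c-\kappa\tilde d\|_\infty\le\eta/2$. So $\|c-\kappa d\|_\infty\le\eta$. Since
$p(x,\kappa d)\le1$ on $\Gamma$ by convexity, \eqref{eq:approx} holds.

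Suppose $H=Z_\Gamma$, and let $G:=(X\times E,p)$. Since $G$ is finite dimensional,
$(Z\iten G)^{**}=Z^{**}\iten G$ isometrically \cite{D}. By Goldstine's theorem,
$(x,d)$ is the weak$^*$ limit of a net $(x_\alpha,c_\alpha)$ in $B_{Z\iten G}$. Then
$(x_\alpha,c_\alpha|_T)\to(x,d|_T)$ weakly in $W\times E^T$. Mazur's theorem gives
$(\tilde x,c)\in B_{Z\iten G}$ with $\|\tilde x-x\|\le\eta$ and
$\|(c-d)|_T\|_\infty\le\eta$, and \eqref{eq:approx} follows.

Now let $R\colon E^T\to H'\otimes E$ be as in Lemma~\ref{lem:basic}(c), and put
$d':=r\bigl(c+R((d-c)|_T)\bigr)$. Then $d'=rd$ on $T$. For $\gamma\notin T$,
\[
 p(x(\gamma),d'(\gamma))\le r(1+\eta+\|R\|\eta)+(1-r)\rho,
\]
and the right-hand side is less than $1$ for small $\eta$.
\end{proof}

\begin{prop}\label{prop:local}
Let $x=\sum_j\lambda_jx_j$, where $x_j$ belongs to a relatively weakly open subset
$U_j$ of $B_W$. Suppose that $x(\gamma)$ has property \CO for every
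$\gamma\in\Gamma$. Then $x$ has a relatively weakly open neighbourhood $U$ in $B_W$
with the following property. For every $u_0\in U$ there are a relatively norm open
set $N\subset B_W$ containing $u_0$ and norm continuous maps $v_j\colon N\to U_j$
with $u=\sum_j\lambda_jv_j(u)$ for all $u\in N$.
\end{prop}

\begin{proof}
The element $d:=(x_j-x)_{j=1}^n\in Z\otimes E$ is a splitting of $x$. By
Lemma~\ref{lem:basic}, there are $\eps\in(0,1)$ and a finite $T\subset\Gamma$ with
$\sup_{\gamma\notin T}\|x(\gamma)\|<1$ such that, for each $j$,
\begin{equation}\label{eq:nbhd}
 \{w\in B_W:\|(w-x_j)|_T\|_\infty<6\eps\}\subset U_j.
\end{equation}
Put $r:=1-\eps$. Lemma~\ref{lem:transfer} gives $d'\in Z_\Gamma\otimes E$ and
$\sigma>0$ such that $d'=rd$ on $T$ and $p(x,d')\le1-2\sigma$ off $T$. Let
$R\colon E^T\to Z_\Gamma\otimes E$ be as in Lemma~\ref{lem:basic}(c). There is a
finite $S\supset T$ outside which $d'$ and all elements of the range of $R$ vanish.

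For $\gamma\in T$, apply property \CO to
$x(\gamma)=\sum_j\lambda_j(x(\gamma)+d_j'(\gamma))$. We obtain an open neighbourhood
$O_\gamma$ of $x(\gamma)$ in $B_X$ and a continuous $e_\gamma\colon O_\gamma\to E$
such that, for $a\in O_\gamma$,
\[
 p\bigl(a,d'(\gamma)+e_\gamma(a)\bigr)\le1\qquad\text{and}\qquad
 \|e_\gamma(a)\|\le\min\Bigl\{\eps,\frac{\sigma}{1+\|R\|}\Bigr\}.
\]
Let $U$ consist of those $u\in B_W$ for which $u(\gamma)\in O_\gamma$ for all
$\gamma\in T$ and $\|(u-x)|_S\|_\infty<\min\{\eps,\sigma\}$. Define a continuous map
$D\colon U\to Z_\Gamma\otimes E$ by
\[
 D(u):=d'+R\bigl((e_\gamma(u(\gamma)))_{\gamma\in T}\bigr).
\]
Then $D(u)$ is a splitting of $u$. Indeed, the required inequality holds on $T$ by
the choice of $e_\gamma$. On $S\setminus T$ we have
$p(u,D(u))\le(1-2\sigma)+\sigma+\sigma$, and off $S$ we have $D(u)=0$. Also
$\|(D(u)-d)|_T\|_\infty\le3\eps$.

Fix $u_0\in U$ and a finite $T'\supset T$ with
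$\sup_{\gamma\notin T'}\|u_0(\gamma)\|<1$. By Lemma~\ref{lem:transfer} there is
$d''\in Z\otimes E$ with $d''=rD(u_0)$ on $T'$ and
$\sup_{\gamma\notin T'}p(u_0(\gamma),d''(\gamma))<1$. Take
$R'\colon E^{T'}\to Z\otimes E$ from Lemma~\ref{lem:basic}(c), and put
\[
 D'(u):=d''+rR'\bigl((D(u)-D(u_0))|_{T'}\bigr)\in Z\otimes E.
\]
The map $D'$ is continuous, $D'(u_0)=d''$, and $D'(u)=rD(u)$ on $T'$. Hence $D'(u)$
is a splitting of $u$ for all $u$ in a relatively norm open neighbourhood
$N\subset U$ of $u_0$. The maps $v_j(u):=u+D'(u)_j$ send $N$ into $B_W$ and satisfy
$\sum_j\lambda_jv_j(u)=u$. Finally, at each point of $T$,
\[
 \|v_j(u)-x_j\|\le\|u-x\|+(1-r)\|D(u)\|+\|D(u)-d\|<6\eps,
\]
so $v_j(u)\in U_j$ by \eqref{eq:nbhd}.
\end{proof}

The remaining step is the gluing argument of \cite[Theorem~2.4]{ABHLP} and
\cite[Theorem~3.5]{LM}.

\begin{proof}[Proof of Theorem~\ref{thm:fs}]
Let $K$ be scattered and let $x=\sum_j\lambda_jx_j$, where $x_j$ belongs to a
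relatively weakly open subset $\mathcal U_j$ of $B_{C_0(K,W)}$. Assume that $\|x\|<1$
or that $X$ has property \CO. In either case every point $x(t)(\gamma)$ has property
\CO.

The functionals $\delta_t\otimes w^*$ span a dense subspace of $C_0(K,W)^*$
\cite[Lemma~2.6(a)]{ABHLP}. So there are a finite $L\subset K$ and relatively weakly
open sets $U_{t,j}\subset B_W$ containing $x_j(t)$ such that $\mathcal U_j$ contains
every $u\in B_{C_0(K,W)}$ with $u(t)\in U_{t,j}$ for all $t\in L$. Let $U_t$ be the
neighbourhood of $x(t)$ given by Proposition~\ref{prop:local}.

The set of $u\in B_{C_0(K,W)}$ with $u(t)\in U_t$ for all $t\in L$ is a relative weak
neighbourhood of $x$. Take such a $u$, and let $N_t$ and $v_{t,j}$ correspond to
$u_0=u(t)$. Choose continuous functions $\kappa_t\colon K\to[0,1]$, $t\in L$, with
disjoint compact supports, such that $\kappa_t(t)=1$ and
$\supp\kappa_t\subset u^{-1}(N_t)$. Then
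\[
 u_j:=u+\sum_{t\in L}\kappa_t\cdot(v_{t,j}\circ u-u)
\]
belongs to $B_{C_0(K,W)}$, and $u_j(t)\in U_{t,j}$ for $t\in L$. Therefore
$u=\sum_j\lambda_ju_j\in\sum_j\lambda_j\mathcal U_j$.
\end{proof}

\begin{prop}\label{prop:tensor}
If $Z_1$ and $Z_2$ have property \FS, then so does $Z:=Z_1\iten Z_2$.
\end{prop}

\begin{proof}
Let $\Gamma_i$ witness the property for $Z_i$. The set
$\Gamma:=\{\gamma_1\otimes\gamma_2:\gamma_i\in\Gamma_i\}$ is linearly independent and
$1$-norming. Suppose that $w\in S_Z$ and $|(\gamma_1^k\otimes\gamma_2^k)(w)|\to1$
along a sequence of distinct pairs. By symmetry, and passing to a subsequence, we may
assume that the $\gamma_1^k$ are distinct. As $w$ is a compact operator
$Z_2^*\to Z_1$, we may also assume that $w(\gamma_2^k)\to z\in B_{Z_1}$ in norm. Then
$|\gamma_1^k(z)|\to1$, which is impossible. This proves (1).

Given $\psi_i\in(Z_i)_{\Gamma_i}$, Goldstine's theorem and weak$^*$ compactness give
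$\psi\in Z^{**}$ with $\|\psi\|\le\|\psi_1\|\|\psi_2\|$ and
$\psi(\gamma_1\otimes\gamma_2)=\psi_1(\gamma_1)\psi_2(\gamma_2)$. Thus
$\psi\in Z_\Gamma$. By the proof of Lemma~\ref{lem:basic}(a), $\Gamma$ spans a dense
subspace of $Z^*$. Hence, if $z_i\in Z_i$ is the weak$^*$ limit of a bounded net in
$(Z_i)_{\Gamma_i}$ for $i=1,2$, then $z_1\otimes z_2$ is the weak$^*$ limit of a
bounded net in $Z_\Gamma$. Taking linear combinations proves (2).
\end{proof}

\section{The dual of an admissible space}\label{sec:nec}

A bounded net $(s_\alpha)$ in a Banach space $V$ is \emph{$L$-orthogonal} if
\[
 \|f+s_\alpha\|-\|s_\alpha\|\to\|f\|\qquad\text{for every }f\in V.
\]
A Banach space $Y$ has \emph{property} $(m_1^*)$ if every bounded weak$^*$ null net
in $Y^*$ is $L$-orthogonal. This is the net version of a property of Kalton and
Werner \cite{KW}. We call $V$ an \emph{$m_1$-dual} if it is isometric to the dual of
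some space with property $(m_1^*)$.

Put $X_0:=\ell_\infty^2\oplus_1\K$. In the real case, $X_0$ is isometric to
$\ell_1^3$.

\begin{thm}\label{thm:nec}
Let $Z$ be a Banach space. If $Z\iten X_0$ has property \CWOB, then $Z^*$ is an
$m_1$-dual.
\end{thm}

The space $Z$ itself need not have property $(m_1^*)$, as $Z=c$ shows, so another
predual has to be constructed. It will be the closed subspace
\[
 V^\sharp:=\{\psi\in V^*:\psi(s_\alpha)\to0\text{ for every $L$-orthogonal net }
 (s_\alpha)\text{ in }V\}
\]
of $V^*$, for $V=Z^*$. This is modelled on the preduals of subspaces of $L_1$ used in
\cite{GKL}, where convergence in measure plays the part of $L$-orthogonality.

We also use types, an idea from \cite{KM}. The \emph{type} of a bounded universal net
$(g_\alpha)$ in $V$ is the $1$-Lipschitz function
$\tau(f):=\lim_\alpha\|g_\alpha-f\|$. We call $h\in V$ the \emph{centre} of $\tau$ if
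\[
 \tau(f)=\|f-h\|+\tau(h)\qquad(f\in V),
\]
that is, if $(g_\alpha-h)$ is $L$-orthogonal. A centre, if it exists, is the unique
minimizer of $\tau$. In particular, if $Y$ has property $(m_1^*)$, then centres in
$Y^*$ are weak$^*$ limits, and every $L$-orthogonal net in $Y^*$ is weak$^*$ null.

\begin{lem}\label{lem:predual}
If every type on $V$ has a centre and $V^\sharp$ separates the points of $V$, then
$V$ is an $m_1$-dual.
\end{lem}

\begin{proof}
Put $Y:=V^\sharp$. A universal net in $B_V$ converges in $\sigma(V,Y)$ to the centre
$h$ of its type $\tau$, and $\|h\|\le\tau(0)\le1$. So $B_V$ is compact in the
Hausdorff topology $\sigma(V,Y)$. By the bipolar theorem, the canonical injection
$V\to Y^*$ maps $B_V$ onto $B_{Y^*}$, and is therefore a surjective isometry. If a
bounded net is $\sigma(V,Y)$-null, then the types of all its universal subnets have
centre $0$. Hence the net is $L$-orthogonal.
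\end{proof}

\begin{lem}\label{lem:dense}
For every $\psi\in V^*\setminus V^\sharp$ there is $c_\psi>0$ such that
\[
 G_\psi:=\{v\in B_{V^*}:\|v+\psi\|>1+c_\psi\}
\]
is open and dense in $(B_{V^*},w^*)$.
\end{lem}

\begin{proof}
Subnets and scalar multiples of $L$-orthogonal nets are $L$-orthogonal. So there are
$c=c_\psi>0$ and an $L$-orthogonal net $(s_\alpha)$ in $B_V$ with
$\re\psi(s_\alpha)\ge2c$ for all $\alpha$. The set $G_\psi$ is open because the norm
is weak$^*$ lower semicontinuous.

Let $O\subset B_{V^*}$ be non-empty and relatively weak$^*$ open. By Bourgain's lemma
(cf.\ \cite[Lemma~II.1]{GGMS}), $O$ contains a convex combination
$\sum_{i=1}^m\mu_iS_i$ of sets
$S_i=\{v\in B_{V^*}:\re v(f_i)>\|f_i\|-\beta\}$ with $f_i\in V$ and $\beta>0$. (In the
weak$^*$ case this follows from the Krein--Milman theorem, since slices form a
neighbourhood base at each extreme point.) Choose $v_{i,\alpha}\in B_{V^*}$ with
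$v_{i,\alpha}(f_i+s_\alpha)=\|f_i+s_\alpha\|$. The non-negative numbers
\[
 \|f_i\|-\re v_{i,\alpha}(f_i)\qquad\text{and}\qquad
 \|s_\alpha\|-\re v_{i,\alpha}(s_\alpha)
\]
have sum tending to $0$. Thus, for large $\alpha$, the functional
$v:=\sum_i\mu_iv_{i,\alpha}$ lies in $O$ and $\re v(s_\alpha)>\|s_\alpha\|-c$. Then
\[
 \re(v+\psi)(s_\alpha)>\|s_\alpha\|+c\ge(1+c)\|s_\alpha\|,
\]
so $v\in G_\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Put $V:=Z^*$ and, for $u\in B_{V^*}$,
\[
 \Phi(u):=\{\psi\in V^*:\|u+\psi\|\le1\text{ and }\|u-\psi\|\le1\}\subset B_{V^*}.
\]

\begin{Claim}
For all $f\in V$ and $\eps>0$ there is a finite $A\subset V$ such that, whenever
$u_1$ and $u_2$ belong to $U:=\{u\in B_{V^*}:|u(g)|<1\text{ for all }g\in A\}$, some
$\psi\in\Phi(u_1)\cap\Phi(u_2)$ satisfies $\re\psi(f)\ge\|f\|-\eps$.
\end{Claim}

The elements of $Z\iten X_0$ are triples $w\in Z^3$, with
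\[
 \|w\|=\sup_{g\in B_V}\bigl(\max\{|g(w_1)|,|g(w_2)|\}+|g(w_3)|\bigr).
\]
Let $S:=\{w\in B_{Z\iten X_0}:\re f(w_3)>\|f\|-\eps\}$. By property \CWOB,
$\frac12(S-S)$ is a relative weak neighbourhood of $0$. So there is a finite $A$ such
that, for $u_1,u_2\in U\cap Z$, we can write $(u_1,u_2,0)=\frac12(w-w')$ with
$w,w'\in S$. Then $\psi:=w_3=w_3'$ is as required, because
\[
 u_i\pm\psi=\tfrac12(w_i\pm w_3)-\tfrac12(w_i'\mp w_3')\in B_Z.
\]
For general $u_1,u_2\in U$, use Goldstine's theorem and take a weak$^*$ cluster point
of the corresponding elements $\psi$. This proves the Claim.

\medskip
\emph{Every type on $V$ has a centre.} Let $f$, $\eps$, $A$ be as in the Claim, and
put $F:=\spann A$. Given $g\in V$, choose $u\in B_{F^\perp}\subset U$ with
$u(g)=\dist(g,F)$, and take $\psi$ for $u_1=u_2=u$. Applying $u\pm\psi$ to $g\pm f$
gives
\begin{equation}\label{eq:sum}
 \|g+f\|+\|g-f\|\ge2\dist(g,F)+2\|f\|-2\eps.
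\end{equation}
Let $\tau$ be the type of a bounded universal net $(g_\alpha)$, let $m:=\inf\tau$,
and let $h\in V$. Nearest points to $g_\alpha-h$ in $F$ form a bounded net, which has
a norm cluster point $y$. So $\lim_\alpha\dist(g_\alpha-h,F)=\tau(h+y)\ge m$. Using
\eqref{eq:sum} with $g=g_\alpha-h$, and then letting $\eps\to0$, we get
$\tau(h-f)+\tau(h+f)\ge2m+2\|f\|$. As $\tau(h-f)\le\tau(h)+\|f\|$,
\[
 \tau(h)+\tau(h+f)\ge2m+\|f\|\qquad(f,h\in V).
\]
Consequently, a minimizing sequence for $\tau$ is Cauchy. Its limit $h$ satisfies
$\tau(h)=m$ and $\tau(h+f)\ge m+\|f\|$ for all $f$. Since $\tau$ is $1$-Lipschitz,
$h$ is the centre of $\tau$.

\medskip
\emph{The space $V^\sharp$ separates points.} Let $f\ne0$, apply the Claim with
$\eps=\|f\|/2$, and put $F:=\spann A$. Let $u_1$ be an extreme point of the weak$^*$
compact set $B_{F^\perp}\subset U$. Then $\Phi(u_1)\cap F^\perp=\{0\}$. As
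$\Phi(u_1)$ is convex and symmetric, restriction to $F$ is injective on its real
linear span $\bigcup_kk\Phi(u_1)$. This span is therefore finite dimensional, and
\[
 C:=\{\psi\in\Phi(u_1):\re\psi(f)\ge\|f\|/2\}
\]
is norm compact.

Suppose that $C\cap V^\sharp=\emptyset$. Cover $C$ by finitely many open balls with
centres $\psi_i\in C$ and radii $c_{\psi_i}$. By Lemma~\ref{lem:dense} there is
$u_2\in U\cap\bigcap_iG_{\psi_i}$. Then $\|u_2+\psi\|>1$ for every $\psi\in C$,
contrary to the Claim. So some $\psi\in V^\sharp$ has $\psi(f)\ne0$.
Lemma~\ref{lem:predual} completes the proof.
\end{proof}

We shall need two more facts about $m_1$-duals. The first is well known
(cf.\ \cite{KW}).

\begin{lem}\label{lem:closed}
\begin{enumerate}
\item Every closed subspace $Y$ of $c_0$ has property $(m_1^*)$.
\item If $V$ is $(1+\eps)$-isomorphic to an $m_1$-dual for every $\eps>0$, then $V$
is an $m_1$-dual.
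\end{enumerate}
\end{lem}

\begin{proof}
(a). Let $f\in Y^*$, let $(s_\alpha)$ be bounded and weak$^*$ null in $Y^*$, and let
$g_\alpha\in\ell_1$ be a norm preserving extension of $f+s_\alpha$. Along any subnet
on which $g_\alpha$ has a weak$^*$ limit $g$, we have $g|_Y=f$ and
\[
 \|f+s_\alpha\|=\|g\|+\|g_\alpha-g\|+o(1)\ge\|f\|+\|s_\alpha\|+o(1).
\]
The assertion follows by weak$^*$ compactness.

(b). Choose norms with $\|\cdot\|\le\|\cdot\|_k\le(1+1/k)\|\cdot\|$ on $V$ which have
preduals $Y_k\subset V^*$ with property $(m_1^*)$. Let $P_k\colon V^{**}\to V$ be the
projection with kernel $Y_k^\perp$. It is weak$^*$-to-$\sigma(V,Y_k)$ continuous.

Consider a universal net in $B_V$ with weak$^*$ limit $\xi\in B_{V^{**}}$; every
$\xi\in B_{V^{**}}$ arises in this way. Let $\tau$ and $\tau_k$ be its types for
$\|\cdot\|$ and $\|\cdot\|_k$. With $h_k:=P_k\xi$ we have
\begin{equation}\label{eq:tauk}
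 \tau_k(f)=\|f-h_k\|_k+\tau_k(h_k)\qquad(f\in V).
\end{equation}
In particular $\tau(h_k)\le\tau_k(0)\le2$ for all $k$, and so
\[
 \|h_l-h_k\|\le\tau_k(h_l)-\tau_k(h_k)\le\tau(h_l)-\tau(h_k)+2/k.
\]
Interchanging $k$ and $l$ and adding, we get $\|h_l-h_k\|\le1/k+1/l$. Thus $(P_k)$
converges to a projection $P$ onto $V$, and $\|P-P_k\|\le1/k$. Letting $k\to\infty$
in \eqref{eq:tauk} shows that $P\xi$ is the centre of $\tau$. By scaling, every type
on $V$ has a centre, and all weak$^*$ cluster points of $L$-orthogonal nets lie in
$\ker P$.

The weak$^*$ lower semicontinuous function $\xi\mapsto\|P_k\xi\|_k$ is at most $2/k$
on $B_{\ker P}$, hence on its weak$^*$ closure. Therefore $P$ vanishes on that
closure, and $\ker P$ is weak$^*$ closed by the Krein--\v Smulian theorem. Since
$V\cap\ker P=\{0\}$, the preannihilator of $\ker P$ in $V^*$ separates the points of
$V$. It is contained in $V^\sharp$, so Lemma~\ref{lem:predual} applies.
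\end{proof}

\section{Approximation by admissible norms}\label{sec:renorm}

We can now state the main theorem.

\begin{thm}\label{thm:main}
For an infinite dimensional separable Banach space $Z$, the following are equivalent:
\begin{enumequi}
\item the norm of $Z$ can be approximated by norms with property \FS;
\item the norm of $Z$ can be approximated by admissible norms;
\item the norm of $Z$ can be approximated by norms for which $Z\iten X_0$ has
property \CWOB;
\item $Z^*$ is an $m_1$-dual;
\item for every $\eps>0$, $Z^*$ is $(1+\eps)$-isomorphic to the dual of a subspace of
$c_0$.
\end{enumequi}
\end{thm}

We record some consequences before giving the proof.

\begin{cor}
\begin{enumerate}
\item Let $Z$ be infinite dimensional and separable. If $Z$ is a subspace of $c_0$,
or $Z^*$ is an $\ell_1$-sum of finite dimensional spaces, then the norm of $Z$ can be
approximated by admissible norms.
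\item There is an admissible Banach space, in particular a space with property \CWO,
which fails the approximation property.
\item If $Z_1,\dots,Z_m$ satisfy the conditions of Theorem~\ref{thm:main}, then their
norms can be approximated by norms for which $Z_1\iten\cdots\iten Z_m$ is admissible.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), condition (v) holds; in the second case, recall that a $c_0$-sum of a
sequence of finite dimensional spaces embeds almost isometrically into $c_0$. For
(b), apply (a) to a subspace of $c_0$ without the approximation property
\cite[Section~2.d]{LT}. Part (c) follows from (i), Proposition~\ref{prop:tensor}, and
Theorem~\ref{thm:fs}.
\end{proof}

The proof uses a familiar device from polyhedral renorming, which goes back to Fonf:
norming functionals are multiplied by weights decreasing to $1$ (see \cite{FPST2}).
Here the functionals must also be chosen to vanish on larger and larger parts of a
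second predual of $Z^*$. The implication (iv)$\Rightarrow$(v) is essentially the
embedding theorem of Kalton and Werner \cite{KW}, which the construction reproves.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:fs} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is
immediate. Theorem~\ref{thm:nec} and Lemma~\ref{lem:closed} give
(iii)$\Rightarrow$(iv) and (v)$\Rightarrow$(iv). It remains to deduce (i) and (v)
from (iv).

Let $V:=Z^*=Y^*$, where $Y\subset Z^{**}$ has property $(m_1^*)$. We first check that
$Y$ is separable. Let $A\subset V$ be non-empty and bounded, let $\eta>0$, and pick
$h\in A$ with $\|h\|>\sup_{g\in A}\|g\|-\eta$. By $(m_1^*)$, all $g\in A$ in some
$\sigma(V,Y)$-neighbourhood of $h$ satisfy $\|g-h\|<\|g\|-\|h\|+\eta<2\eta$. So
bounded subsets of $Y^*$ are weak$^*$ fragmented, which means that $Y$ is an Asplund
space. A Banach space is Asplund exactly when its dual has the Radon--Nikod\'ym
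property (see \cite[Chapter~11]{FHHMZ}), so $Z$ is Asplund as well. Hence $V$, and
then $Y$, is separable.

Choose finite dimensional subspaces $\{0\}=E_0\subset E_1\subset\cdots$ of $Y$ with
dense union, and let $E_k^\perp\subset V$ be their annihilators. Fix $0<\eps<1$ and
put
\[
 \delta_k:=4^{-k}\eps/10,\qquad\eta_k:=2^{-k-2}\delta_k\qquad(k\ge0).
\]
For $h\in B_V$, the elements $g\in B_V$ satisfying
\begin{equation}\label{eq:pi}
 \|h\|+\|g-h\|\le\|g\|+\eta_k\qquad\text{and}\qquad\dist(g-h,E_k^\perp)<\eta_k
\end{equation}
form a $\sigma(V,Y)$-neighbourhood of $h$ in $B_V$. By compactness, there is a map
$\pi_k\colon B_V\to B_V$ with finite range such that \eqref{eq:pi} holds for every
$g\in B_V$ with $h=\pi_k(g)$. We take $\pi_0=0$. Define finite sets
\[
 A_k:=\bigl\{g-\pi_k(g):g\in\pi_{k+1}(B_V),\ \|g-\pi_k(g)\|\ge2^{-k-2}\bigr\}
 \qquad(k\ge0).
\]

\begin{Claim}
For every $z\in S_Z$ there are $k\ge0$ and $s\in A_k$ with
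$\re s(z)\ge(1-2\delta_k)\|s\|$.
\end{Claim}

Put $\Delta(g):=\|g\|-\re g(z)\ge0$. By \eqref{eq:pi},
\begin{equation}\label{eq:defect}
 \Delta(\pi_k(g))+\Delta(g-\pi_k(g))\le\Delta(g)+\eta_k\qquad(g\in B_V).
\end{equation}
Pick $g\in S_V$ with $g(z)=1$. Since $\dist(g,E_m^\perp)=\|g|_{E_m}\|\to1$, we have
$\|\pi_m(g)\|\ge1/2$ for some $m\ge1$. Set $g_{m+1}:=g$ and $g_k:=\pi_k(g_{k+1})$ for
$k=m,\dots,0$. As $g_0=0$,
\[
 \sum_{k=0}^{m-1}\|g_{k+1}-g_k\|\ge\|g_m\|\ge\frac12>\sum_{k=0}^{m-1}2^{-k-2}.
\]
So, for some $k<m$, the functional $s:=g_{k+1}-g_k$ has norm at least $2^{-k-2}$, and
hence belongs to $A_k$. Since $\Delta(g)=0$, repeated use of \eqref{eq:defect} gives
\[
 \Delta(s)\le\sum_{j=k}^m\eta_j\le2\eta_k\le2\delta_k\|s\|.
\]
This proves the Claim.

For $s\in A_k$ we have $\dist(s/\|s\|,E_k^\perp)<\delta_k$. As $1+5\delta_k<2$, the
functionals $\gamma\in E_k^\perp$ with
\[
 \Bigl\|\gamma-(1+5\delta_k)\frac{s}{\|s\|}\Bigr\|<2\delta_k
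\]
form a non-empty open subset of the infinite dimensional space $E_k^\perp$. We can
therefore choose recursively one such $\gamma_{k,s}$ for each pair $(k,s)$ so that
the chosen functionals are linearly independent. Let $\Gamma$ be the set of them, and
put
\[
 \tn{z}:=\sup_{\gamma\in\Gamma}|\gamma(z)|\qquad(z\in Z).
\]
We have $\|\gamma_{k,s}\|\le1+7\delta_k\le1+\eps$. For $z$, $k$, $s$ as in the Claim,
\[
 \re\gamma_{k,s}(z)\ge(1+5\delta_k)(1-2\delta_k)-2\delta_k
 =1+\delta_k-10\delta_k^2>1.
\]
Hence
\[
 \|z\|<\tn{z}\le(1+\eps)\|z\|\qquad(z\in Z\setminus\{0\}).
\]

If $\tn{z}=1$, take $\rho$ with $\|z\|<\rho<1$. For all large $k$ and all $s\in A_k$,
we have $|\gamma_{k,s}(z)|\le(1+7\delta_k)\|z\|\le\rho$. As the sets $A_k$ are
finite, condition (1) of Definition~\ref{def:fs} holds. Since
$\gamma_{k,s}\in E_k^\perp$, the dense subspace $\bigcup_kE_k$ of $Y$ is contained in
$Z_\Gamma$. Goldstine's theorem for $Y\subset Y^{**}=Z^{**}$ now gives condition (2).
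This proves (i).

Finally, $y\mapsto(y(\gamma))_{\gamma\in\Gamma}$ maps $Y$ into $c_0(\Gamma)$. By
Lemma~\ref{lem:basic}(a), applied to $\tn{\cdot}$, the norm closed absolutely convex
hull of $\Gamma$ contains $B_V$. So
$\|y\|\le\sup_{\gamma\in\Gamma}|y(\gamma)|\le(1+\eps)\|y\|$ for $y\in Y$, which proves
(v).
\end{proof}

\begin{example}\label{ex:eps}
The conditions of Theorem~\ref{thm:main} do not imply that the given norm has
property \CWOB. Let $Z$ be real $c_0$ with the norm
\[
 \|z\|:=\max\Bigl\{|z_1|,\ \sup_{k\ge2}\bigl(|z_k|+|z_1|/k\bigr)\Bigr\}.
\]
The functionals $z_1$ and $z_k\pm z_1/k$ embed $Z$ isometrically into $c_0$. The unit
vectors $e_k\in S_Z$ are weakly null, and for $k\ge2$ the inequalities
$\|e_k\pm d\|\le1$ force $d_1=0$. So, for $S:=\{z\in B_Z:z_1>0\}$, the set
$\frac12(S-S)$ contains $0$ but no $e_k$ with $k\ge2$.
\end{example}

\section{An infinite dimensional second factor}\label{sec:triangle}

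In this section the scalars are real. Let $\XT$ be the space of all sequences
$x=(t,a^1,a^2,\dots)$, with $t\in\R$ and \emph{blocks} $a^k\in\R^3$, such that
\[
 a^k_1+a^k_2+a^k_3=t\quad\text{for all }k\qquad\text{and}\qquad
 a^k\to\tfrac13(t,t,t).
\]
We give it the norm $\max\{|t|,\sup_k\|a^k\|_\infty\}$. Subtracting $\frac13(t,t,t)$
from every block identifies $\XT$ isomorphically with $\R\oplus c_0(\R^2)$. So $\XT$
is isomorphic to $c_0$, and the weak topology of its ball is the coordinatewise one.
For a Banach space $Z$, the space $Z\iten\XT$ has the same description with entries
in $Z$.

The building block is classical. The pairs $(t,a^k)$ form a copy of $\ell_1^3$, in
which the plane $t=0$ is the standard example of a subspace with the $2$-ball
property that is not an $M$-ideal; see \cite[Section~I.2]{HWW}.

\begin{thm}\label{thm:triangle}
\begin{enumerate}
\item $\XT$ has properties \CWO and \CO.
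\item $\XT$ fails the conditions of Theorem~\ref{thm:main}.
\item If $Z$ is a Banach space such that $Z\iten\XT$ has property \CWOB or property
\CWOS, then $Z^*$ is isometric to a space $L_1(\mu)$.
\end{enumerate}
\end{thm}

For instance, $\ell_2^2$ and $\XT$ have property \CWO, while $\ell_2^2\iten\XT$ has
neither \CWOB nor \CWOS. By (b), $\XT\iten\ell_1^3$ fails \CWOB for every norm on
$\XT$ close enough to the given one.

Write $[f,g]:=\{h:\|f-h\|+\|h-g\|=\|f-g\|\}$ for the metric interval in a Banach
space. A \emph{median} of $f_1,f_2,f_3$ is a point of
$[f_1,f_2]\cap[f_2,f_3]\cap[f_1,f_3]$. The next lemma is known (see \cite{V}); we
include a proof for completeness.

\begin{lem}\label{lem:median}
If every three points of a real Banach space $V$ have exactly one median, then $V$ is
isometric to a space $L_1(\mu)$.
\end{lem}

\begin{proof}
Order $V$ by a maximal convex cone $C$ on which the norm is additive. Then $C$ is
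closed, $C\cap-C=\{0\}$, and $C$ contains every $v$ such that $\|v+y\|=\|v\|+\|y\|$
for all $y\in C$. If $x\in C$ and $w\in[0,x]$, this criterion applies to $w$ and to
$x-w$. Hence $[a,b]$ is the order interval whenever $a\le b$.

Let $m(x,y)$ be the median of $0,x,y$. If $w\in[0,x]\cap[0,y]$, then the median of
$w,x,y$ is also a median of $0,x,y$, so $m(x,y)\in[w,y]$. Thus, for $y\in C$, the
point $m(x,y)$ is the greatest element of $[0,x]\cap[0,y]$.

Fix $x\in V$. The closed bounded set $D:=[0,x]\cap C$ is directed upwards, since
$w,w'\le m(x,w+w')\in D$ for $w,w'\in D$. By additivity of the norm, $D$ is a Cauchy
net, and its limit $x^+$ is its greatest element. For $y\in C$ we get
$m(x,x^++y)=x^+$, and so $\|x^+-x+y\|=\|x^+-x\|+\|y\|$. Hence $x^+\ge x$.

If $y\ge0$ and $y\ge x$, then $w:=m(x,y)\in D$ satisfies $x\le w\le y$ and
$0\le w\le x^+$. Therefore
\[
 \|x\|=\|x^+\|+\|x^+-x\|=\|w\|+\|w-x\|+2\|x^+-w\|=\|x\|+2\|x^+-w\|,
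\]
and $x^+=w\le y$. So $x^+=\sup\{x,0\}$, and $V$ is a vector lattice. Its norm is
additive on $C$, and $\|\,|x|\,\|=\|x^+\|+\|x^+-x\|=\|x\|$. Kakutani's representation
theorem for $AL$-spaces finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
(a). Let $x=\sum_j\lambda_jx_j$ be a convex combination of points of $B_{\XT}$, with
$\lambda_j>0$. Only finitely many scalar coordinates of $x$ exceed $1/2$ in modulus.
So there is $\sigma\in(0,1)$ such that each of them has modulus $1$ or at most
$1-\sigma$. As in \cite[Proposition~3.5]{ABHLP}, for $0<r<1$ and $u\in B_{\XT}$ put
\[
 v_j:=u+(1-r)(x_j-x),\qquad\text{so that}\qquad\sum_j\lambda_jv_j=u.
\]
Consider a coordinate at which $u$ and $x$ differ by at most $r\sigma$. There $v_j$
differs from $x_j$ by at most $3r$, and $|v_j|\le1$. Indeed, if $|x|=1$ at this
coordinate, then $x_j=x$ and $v_j=u$ at it; otherwise
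$|v_j|\le(1-r)+r(1-\sigma)+r\sigma=1$. This proves property \CO.

For property \CWO, let $u=(t,a^1,a^2,\dots)$, and assume this closeness to $x$ only
for $t$ and the first $N$ blocks. The first coordinate $t_j$ of $v_j$ satisfies
$|t_j|\le1$. So there are only finitely many $k$, all greater than $N$, for which the
$k$th block of some $v_j$ is outside $[-1,1]^3$. For $|s|\le1$, the set
\[
 P_s:=\{a\in[-1,1]^3:a_1+a_2+a_3=s\}
\]
is the convex hull of the permutations of $(1,-1,s)$, since its extreme points have
at least two coordinates of modulus $1$. These permutations depend affinely on $s$,
so $P_t\subset\sum_j\lambda_jP_{t_j}$. For each exceptional $k$, replace the $k$th
blocks of the $v_j$ by points $b_j\in P_{t_j}$ with $\sum_j\lambda_jb_j=a^k$. We
obtain $u=\sum_j\lambda_jv_j'$, where $v_j'\in B_{\XT}$ is within $3r$ of $x_j$ in the
first coordinate and the first $N$ blocks. Since $r$ and $N$ are arbitrary, $\XT$ has
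property \CWO.

(b). Let $e_{k,i}$ be the norm one functional $x\mapsto a_i^k$. Given
$x\in B_{\XT}$, replace its $k$th block by a permutation of $(1,-1,t)$ with $1$ in
position $i$. The resulting points of $B_{\XT}$ converge weakly to $x$ as
$k\to\infty$. It follows that $\|f+e_{k,i}\|\to\|f\|+1$ for every $f\in\XT^*$, so
each of the three sequences $(e_{k,i})_k$ is $L$-orthogonal. If $\XT^*=Y^*$ with $Y$
having property $(m_1^*)$, all three would be $\sigma(Y^*,Y)$-null. But their sum is
constantly equal to the non-zero functional $x\mapsto t$.

(c). We may assume $Z\ne\{0\}$. Put $W:=Z\iten\XT$. If $W$ has property \CWOB, let
$z:=0$; otherwise pick $z\in S_Z$. Put $x:=(0,(z,-z,0),0,0,\dots)\in W$. Given
$\phi\in Z^*$ and $\eps>0$, let $S$ be the set of elements of $B_W$ whose first
coordinate $t$ satisfies $\phi(t)>\|\phi\|-\eps$. For such a $t\in B_Z$, the element
\[
 d:=\bigl(t,(0,0,t),\tfrac13(t,t,t),\tfrac13(t,t,t),\dots\bigr)
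\]
satisfies $d\pm x\in S$. So $x\in\frac12(S-S)$, and by assumption this set is a
relative weak neighbourhood of $x$.

Let $m_1,m_2,m_3\in B_Z$ have sum $0$. For $k\ge2$, let $u_k\in B_W$ be $x$ with its
$k$th block replaced by $(m_1,m_2,m_3)$. Then $u_k\to x$ weakly, so
$u_k=\frac12(w-w')$ for some $k$ and some $w,w'\in S$. The $k$th block
$(b_1,b_2,b_3)$ of $\frac12(w+w')$ satisfies
\begin{equation}\label{eq:blocks}
 \|m_i\pm b_i\|\le1\quad(i=1,2,3)\qquad\text{and}\qquad
 \phi(b_1+b_2+b_3)>\|\phi\|-\eps.
\end{equation}

Now let $f_1,f_2,f_3\in Z^*$, and put $\Sigma(h):=\sum_i\|f_i-h\|$. By the
Hahn--Banach theorem in $\ell_\infty^3(Z)$, the function $\Sigma$ attains its minimum
at some $h_0\in Z^*$, and
\[
 \Sigma(h_0)=\sup\Bigl\{\sum_if_i(m_i):m_i\in B_Z,\ m_1+m_2+m_3=0\Bigr\}.
\]
For $h\in Z^*$, apply \eqref{eq:blocks} with $\phi=h-h_0$. This gives
\begin{align*}
 \Sigma(h_0)+\Sigma(h)&\ge\sum_i(f_i-h_0)(m_i+b_i)+\sum_i(f_i-h)(m_i-b_i)\\
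 &>2\sum_if_i(m_i)+\|h-h_0\|-\eps.
\end{align*}
Consequently,
\begin{equation}\label{eq:sharp}
 \Sigma(h)\ge\Sigma(h_0)+\|h-h_0\|\qquad(h\in Z^*).
\end{equation}
For $h=f_1$ this reads
\[
 \|f_2-f_1\|+\|f_3-f_1\|\ge2\|f_1-h_0\|+\|f_2-h_0\|+\|f_3-h_0\|,
\]
which forces $h_0\in[f_1,f_2]\cap[f_1,f_3]$. By symmetry, $h_0$ is a median of
$f_1,f_2,f_3$. At every median, $\Sigma$ takes the value
$\frac12\sum_{i<j}\|f_i-f_j\|$, so the median is unique by \eqref{eq:sharp}. Apply
Lemma~\ref{lem:median}.
\end{proof}

\section{Questions}

The results above leave the following points open.

\begin{enumerate}
\item Theorem~\ref{thm:main} describes the limits of admissible norms. Is there an
intrinsic description of the admissible norms themselves?
\item Are conditions (ii), (iii), and (iv) of Theorem~\ref{thm:main} equivalent for
non-separable spaces? Our proofs of (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) do not
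use separability.
\item Can $X_0$ be replaced by a two dimensional space in Theorem~\ref{thm:nec}?
\end{enumerate}

\end{document}
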